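\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mb}{\overline{\mathcal{M}}_2}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Van}{Van}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\title{On surfaces with a general genus $2$ pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the invariants of the minimal surfaces of general type on which a very general curve of genus $2$ moves in a base point free linear pencil. They are exactly the pairs of positive integers with $2\chi-6\leq K^2\leq (11\chi-7)/2$.

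Each of these pairs is realized by a holomorphic Lefschetz fibration on a simply connected surface. The construction smooths chains of irregular genus $2$ pencils. It also gives, in a uniform way, numerical Godeaux surfaces with fundamental group $\ZZ/k$ for every $k\leq 5$ and numerical Campedelli surfaces with fundamental group $\ZZ/k$ for every $k\leq 8$.
\end{abstract}

\maketitle

\section*{Introduction}

Pencils of genus $2$ curves are one of the main tools for describing surfaces of general type near the Noether line $K^2=2\chi-6$. If $f\colon S\rightarrow\PP^1$ is a relatively minimal genus $2$ fibration on a smooth complex projective surface, the distance from that line,
$$s:=K_S^2-2\chi(\hol_S)+6,$$
is the {\it Horikawa number} of $f$. It counts, with multiplicities, the fibres which are not $2$-connected \cite{hor}.

Each of these fibres forces a bad singularity on the branch curve of the relative canonical map, so pencils with $s$ large compared with $\chi$ are hard to construct. Persson \cite{per} filled most of the region $K^2\leq 8\chi$ with genus $2$ fibrations, but he allowed the genus of the base to grow. Over $\PP^1$, the classical examples with large $s$ have very special fibres. Pignatelli \cite{pig} showed that for $\chi\gg0$ the surfaces with a canonical pencil and $K^2\leq 4\chi-8$, for which $s$ is about $2\chi$, are bidouble covers, with bielliptic fibres. Xiao's modular pencils \cite{xiao} reach larger values of $s/\chi$, and all their fibres cover a fixed elliptic curve.

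Here we ask what happens when the pencil contains a {\it general} curve. Sernesi \cite[Proposition~3.2]{ser} proved that a rational pencil of genus $g$ which moves freely in the moduli space of curves satisfies $11\chi-2K^2\geq 5(g-1)+2$. For $g=2$ this is
$$11\chi-2K^2\geq 7.$$
Our main result is that the inequalities of Noether and Sernesi are the only restrictions.

\begin{teo}\label{main}
Let $\chi$ and $K^2$ be positive integers and let $C$ be a very general curve of genus $2$. The following are equivalent.
\begin{enumerate}
\item $C$ is a fibre of a morphism $f\colon S\rightarrow\PP^1$, where $S$ is a minimal surface of general type with $\chi(\hol_S)=\chi$ and $K_S^2=K^2$.
\item $2\chi-6\leq K^2\leq\frac12(11\chi-7)$.
\end{enumerate}
When they hold, one can choose $S$ simply connected and $f$ a Lefschetz fibration. Moreover one can arrange that the deformations of the pair $(S,f)$ are unobstructed and depend on $11\chi-2K^2-5$ moduli.
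\end{teo}

A Lefschetz fibration has {\it type} $(n,s)$ if it has $n$ nonseparating and $s$ separating nodes. In these terms the existence statement reads as follows.

\begin{cor}\label{types}
Let $n,s\geq0$ be integers such that $10$ divides $n+2s$, $n+7s\geq45$ and $7n-6s\geq20$. Then some simply connected minimal surface of general type carries a holomorphic genus $2$ Lefschetz fibration of type $(n,s)$.
\end{cor}

Simply connected {\it symplectic} genus $2$ Lefschetz fibrations in this range were constructed by Baykur and Korkmaz \cite{bk} for small invariants, and by Nakamura \cite{nak} in general; see also \cite{as}. Fibre sums play a central role there. A fibre sum of holomorphic fibrations, however, need not carry any complex structure \cite{os}. It becomes holomorphic after adding many fibrations with $s=0$ \cite{aur}, but this lowers the slope.

For $\chi=1$ our method gives more.

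\begin{teo}\label{pg0}
Let $K^2=1$ and $1\leq k\leq5$, or $K^2=2$ and $1\leq k\leq 8$. Then a general curve of genus $2$ is a fibre of a Lefschetz fibration $S\rightarrow\PP^1$, where $S$ is a minimal surface of general type with $p_g=q=0$, $K_S^2=K^2$ and topological fundamental group $\ZZ/k$.
\end{teo}

Surfaces with these invariants and torsion groups were already known, through many different constructions \cite{bcp}. The first simply connected ones are due to Barlow \cite{bar} and to Lee and Park \cite{lp}. What Theorem~\ref{pg0} adds is the general pencil, and one short construction for all thirteen cases. Holomorphic counterparts of the small fibrations of \cite{bk} were sought in \cite{rtu}, where the case $K^2=0$ is obtained. The numerical type with $K^2=2$ has recently been realized in \cite[Proposition~9.3]{cy}. For $K^2=1$ we use the bi-tri-elliptic curves of Franciosi, Pardini and Rollenske \cite{fpr1,fpr2}, who built stable Godeaux surfaces from them. The semi-smooth ones among those surfaces were smoothed, by a different method, in \cite{ffp}.

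The generality of $C$ is needed in Theorem~\ref{main}: Xiao's pencil of degree $5$ has $(\chi,K^2)=(4,21)$. We do not classify the special pencils which lie above Sernesi's line.

\medskip

The idea of the proof is to regard a semistable pencil as a rational curve in the moduli stack $\Mb$. Its anticanonical degree is $11\chi-2K^2-5$, and we need free rational curves of large degree for which this number stays as small as $2$. Gluing free curves cannot produce them, because anticanonical degrees add up.

So we glue curves which are not free. We use the irregular pencils whose fibres cover a fixed elliptic curve with degree $d=2,3,4$; their base changes of large degree have a canonical pencil. They have anticanonical degree $3,1,0$ respectively, and each of them moves only inside a Humbert surface, with normal degree $-1,-1,-2$. We join them at points where two branches of Humbert surfaces cross. Every such node raises the normal degree by one on {\it both} components. An end of a chain has one node and an inner component has two, which is exactly enough to use the pencil of anticanonical degree $0$ arbitrarily many times. The smoothing itself is the technique of Graber, Harris and Starr \cite{ghs}.

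\medskip

Section~\ref{pieces} describes the pencils to be glued. Section~\ref{inequality} gives a short proof of Sernesi's inequality in genus $2$, for arbitrary singular fibres, by means of the relative canonical algebra. Section~\ref{smoothing} contains the smoothing lemma. In Section~\ref{chains} we construct the curves along which we glue, and prove the theorems.

\section{Some genus $2$ pencils}\label{pieces}

A {\it fibration} will always be a relatively minimal genus $2$ fibration $f\colon S\rightarrow\PP^1$. It is {\it Lefschetz} if each singular fibre is reduced and has a single singular point, a node. We set $\R_m:=f_*\omega_{S|\PP^1}^{m}$ and $\lambda:=\deg\R_1$, so that
\begin{equation}\label{invariants}
\chi=\lambda-1,\qquad K^2=2\lambda+s-8,\qquad 11\chi-2K^2-5=7\lambda-2s.
\end{equation}

A semistable fibration has a moduli map $\phi_f\colon\PP^1\rightarrow\Mb$. The numbers $\lambda,n,s$ are the degrees of the pull-backs of the Hodge class and of the boundary classes $\delta_0,\delta_1$, and $10\lambda=n+2s$. The rank $3$ bundle
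$$T_f:=\phi_f^*T_{\Mb}$$
has degree $2(n+s)-13\lambda=7\lambda-2s$ (see \cite{hm}). Its fibre at a smooth curve $C$ is $H^1(T_C)=(\Sym^2H^0(\omega_C))^\vee$. We call $f$ {\it free} if it is semistable and $T_f$ is nef. This happens as soon as global sections generate $T_f$ at one point.

If $f$ is semistable and $C$ is a smooth fibre, let $\Van_f\subset\pi_1(C)$ be the normal subgroup generated by the vanishing cycles. The map $\pi_1(C)\rightarrow\pi_1(S)$ is onto and kills $\Van_f$. If $f$ has a section, its kernel is exactly $\Van_f$. Under a small deformation of $\phi_f$ a singular fibre may split into several ones, but the same curves are pinched, so $\Van_f$ does not change.

\begin{lem}\label{free}
Let $f$ be free and not isotrivial. Then $\phi_f$ is unobstructed and, up to automorphisms of $\PP^1$, depends on $7\lambda-2s$ parameters. Its general deformation is a free Lefschetz fibration, and a general curve of genus $2$ is a fibre of one of these deformations.
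\end{lem}

\begin{proof}
We have $H^1(T_f)=0$, $h^0(T_f)=7\lambda-2s+3$, and $T_f$ is globally generated. Hence the free maps form a smooth open substack of the stack of maps $\PP^1\rightarrow\Mb$. If $H$ is its component containing $\phi_f$, the evaluation $H\times\PP^1\rightarrow\Mb$ is smooth (cf. \cite[II.3]{kol}). So a general member of $H$ misses the strata of codimension $2$ and, by generic smoothness, is transversal to the boundary. That is, it is Lefschetz. The evaluation map is still dominant on this open subset of $H$.
\end{proof}

\medskip
\paragraph{\it Pencils with small Horikawa number.}

We write these as complete intersections in a toric $4$-fold, as in \cite[Section~1]{pig}.

\begin{prop}\label{toric}
Assume either $\lambda\geq2$ and $s\in\{0,1\}$, or $(\lambda,s)=(2,2)$. Let $C$ be a smooth curve of genus $2$, let $\Pi\subset H^1(T_C)$ be a plane and let $0\neq\eta\in H^1(C,\ZZ/2)$. Then $C$ is a fibre of a free fibration $f$ with invariants $(\lambda,s)$, whose Kodaira--Spencer class at $C$ is not in $\Pi$, and such that:
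\begin{enumerate}
\item if $s\leq1$, then $\Van_f=\pi_1(C)$;
\item if $s=2$, then the image of $\Van_f$ in $H_1(C,\ZZ)$ contains $\ker\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d_0:=\lfloor\lambda/2\rfloor$, $d_1:=\lambda-d_0$ and
$$V:=\hol(d_0)x_0\oplus\hol(d_1)x_1\oplus\hol(\lambda+s)y\oplus\hol(\lambda+s)z,$$
where $x_0,x_1,y,z$ have weights $1,1,2,3$. Define $X\subset\Proj(\Sym V)$ by
$$x_0x_1=py,\qquad z^2=y\,(a_1x_0^4+a_2x_0^2y+a_3y^2+a_4x_1^2y+a_5x_1^4).$$
Here $p,a_1,\ldots,a_5$ are forms on $\PP^1$ of respective degrees
$$s,\quad 4d_0-\lambda-s,\quad 2d_0,\quad\lambda+s,\quad 2d_1,\quad 4d_1-\lambda-s.$$
All these degrees are nonnegative, and those of $a_2,a_3,a_4$ are positive.

Where $p\neq0$, the fibre of $X$ is a double cover of $\PP^1$, with coordinate $x_0/x_1$, branched at $0$, $\infty$ and the roots $r_1,\ldots,r_4$ of a quartic. The coefficients of the quartic are the $a_i$, up to powers of $p$. Write $\eta$ as the difference of two Weierstrass points of $C$ and place them over $0$ and $\infty$. Fix $t_0\in\PP^1$, and prescribe the values of the six forms at $t_0$ so that the fibre there is $C$ with this marking. In particular $p,a_1,a_5$ do not vanish at $t_0$. Subject to this, take the forms general.

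At a point $t\neq t_0$ the forms of positive degree can take arbitrary values, and the others are nonzero. The values giving a fibre which is not stable have codimension at least $2$. Indeed, for $p\neq0$ three branch points must coincide. At $0$ or $\infty$ this requires two of the $a_i$ to vanish, and at a given point of $\CC^*$ it imposes three independent conditions on $a_2,a_3,a_4$. For $p=0$ and general $a_i$ the fibre consists of two smooth elliptic curves meeting at the point $x_0=x_1=0$, where $X$ has a local equation $x_0x_1=p\cdot(\text{unit})$.

So all the fibres of $X$ are stable, and $\delta_1$ has degree $\deg p=s$. Let $f$ be the fibration on the minimal resolution of $X$. By adjunction $\omega_{X|\PP^1}=\hol_X(1)$, so $\R_1=\hol(d_0)\oplus\hol(d_1)$ has degree $\lambda$.

For fixed nonzero $p,a_1,a_5$, the values of $a_2,a_3,a_4$ are coordinates on the Kuranishi space of $C$. Varying these three forms we obtain sections which generate $T_f$ at $t_0$, so $f$ is free. Their derivatives at $t_0$ are general, so the Kodaira--Spencer class is not in $\Pi$.

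To compute $\Van_f$, consider the Zariski open set of all $6$-tuples of forms for which every fibre is stable and the fibre over $t_0$ is smooth. The subgroup $\Van_f$ is locally constant on this set. Evaluation at $t_0$ is a linear surjection, so loops in this set realize every braid of the points $r_i$ in $\CC^*$. These braids act transitively on the isotopy classes of simple arcs joining $0$ to some $r_i$, and also on those of simple arcs joining two of the $r_i$. Hence, if $\Van_f$ contains the preimage of one arc of either kind, it contains the preimages of all the arcs of that kind.

If $s\leq1$ then $\deg a_5>0$, and a zero of $a_5$ gives an arc of the first kind. Take four such arcs forming a star with centre $0$. The complement of their preimages in $C$ is a disc, so $\Van_f=\pi_1(C)$.

If $(\lambda,s)=(2,2)$ then $a_1,a_5$ never vanish, while $n=16$. So we get the arcs of the second kind. Let $c_1,\ldots,c_4$ be the basis of $H_1(C,\ZZ)$ lying over a chain of arcs $0r_1$, $r_1r_2$, $r_2r_3$, $r_3r_4$. The image of $\Van_f$ contains $c_2,c_3,c_4$. Applying to $r_1r_2$ the full twist about $0r_1$, we see that it also contains $c_2\pm2c_1$. These classes generate $\ker\eta$.
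\end{proof}

\medskip
\paragraph{\it Irregular pencils.}

A cover $C\rightarrow E$ of an elliptic curve by a smooth curve of genus $2$ is {\it primitive} if it is surjective on $H_1(\cdot,\ZZ)$. We denote by $\Lambda\subset H_1(C,\ZZ)$ the kernel. We denote by $\omega\in H^0(\omega_C)$ the pull-back of a nonzero form on $E$, and by $\omega'$ a nonzero form orthogonal to $\omega$. Thus $\omega'$ comes from the complementary elliptic quotient of $C$.

We recall Xiao's modular pencils. See \cite[Section~3]{xiao} and \cite{kani}; a summary is in \cite[Section~1.1]{sz}.

\begin{teo}[Xiao]\label{xiao}
Let $E$ be an elliptic curve and $d\in\{3,4\}$. There are a Lefschetz fibration $f\colon S\rightarrow X(d)\cong\PP^1$ over the modular curve of level $d$ and a morphism $a\colon S\rightarrow E$ with the following properties.

The type of $f$ is $(4,3)$ if $d=3$ and $(6,7)$ if $d=4$. The restrictions of $a$ to the smooth fibres are primitive covers of degree $d$, and up to automorphisms of the curve $E$ every such cover occurs. The irreducible singular fibres lie over the cusps. Away from the cusps, the kernels of the maps from the Jacobians of the fibres to $E$ form the universal elliptic curve.
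\end{teo}

We also need the analogue for $d=2$, which is Matsumoto's fibration \cite{mat}. Write $E$ as $v^2=\prod_{i=1}^3(w-e_i)$. Let $u=p/q\colon\PP^1\rightarrow\PP^1$ be a map of degree $2$, given by quadratic forms $p,q$ in $t_0,t_1$, and unramified over $e_1,e_2,e_3,\infty$. Consider the double plane
$$y^2=q\prod_{i=1}^3(x^2+p-e_iq),$$
with the pencil $(t_0:t_1)$ and the map to $E$ given by $w=(x^2+p)/q$, $v=y/q^2$.

The branch curve consists of three smooth conics and two lines. It has four ordinary quadruple points, and a node at the centre of the pencil. On the relatively minimal model, each of the two lines gives a fibre made of two elliptic curves meeting transversally at one point. The six tangents from the node to the conics give irreducible fibres with one node. So we obtain a Lefschetz fibration of type $(6,2)$.

Its fibre over $t$ is the double cover of $E$ defined by $\sqrt{w-u(t)}$. Up to translations, every double cover of $E$ of genus $2$ is of this form. Given finitely many of them, we can choose $u$ so that they occur at points where $u$ is unramified. {\it We shall only use fibres over such points.}

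\begin{df}
A {\it $d$-block over $E$}, for $d\in\{2,3,4\}$, is one of the fibrations just described.
\end{df}

\begin{lem}\label{tangent}
The invariants of a $d$-block are the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&$\lambda$&$n$&$s$&$T_f$\\
\hline\hline
$2$&$1$&$6$&$2$&$\hol(4)\oplus\hol\oplus\hol(-1)$\\
$3$&$1$&$4$&$3$&$\hol(2)\oplus\hol\oplus\hol(-1)$\\
$4$&$2$&$6$&$7$&$\hol(2)\oplus\hol\oplus\hol(-2)$\\
\hline
\end{tabular}
\end{center}
At a smooth fibre $C$, the first two summands span the plane $(\omega\omega')^\perp$. The first summand is the line $(\omega\cdot H^0(\omega_C))^\perp$, and the Kodaira--Spencer class generates it.
\end{lem}

\begin{proof}
The value of $\lambda$ follows from $10\lambda=n+2s$. The form $\omega$ is a section of $\R_1$, and cup product with the flat class $\bar\omega$ splits it off. So $\R_1=\hol\omega\oplus L$, where $L$ has degree $\lambda$ and is spanned by $\omega'$ at a smooth fibre.

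Since $f$ is Lefschetz, $T_f^\vee=f_*(\Omega^1_{S|\PP^1}\otimes\omega_{S|\PP^1})$ is the subsheaf of $\R_2$ of the sections which vanish at all the nodes. It has colength $n+s$. The subsheaf $\Sym^2\R_1\subset\R_2$ has colength $s$, and its sections vanish at the separating nodes. So $T_f^\vee$ is the subsheaf of $\Sym^2\R_1$ defined by vanishing at the $n$ nonseparating nodes.

At a nonseparating node $\omega$ vanishes as a section of $\omega_{S|\PP^1}$, because it comes from a regular $1$-form on $S$. A local generator of $L$ does not vanish there, because the canonical system of an irreducible nodal curve has no base points. Therefore
$$T_f^\vee=\bigl(L^2\otimes\hol(-n)\bigr)\oplus\hol\omega^2\oplus L\omega.$$
This gives the table and the description of the summands.

Since $\omega$ extends to $S$, the Kodaira--Spencer class annihilates $\omega\cdot H^0(\omega_C)$. So $d\phi_f$ is a nonzero map from $T_{\PP^1}=\hol(2)$ to the first summand. For $d=3,4$ it is an isomorphism. For $d=2$ it has two zeros, and these must be the two ramification points of $u$.
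\end{proof}

\begin{lem}\label{topology}
Let $f\colon S\rightarrow\PP^1$ be a $d$-block over $E$ and let $C$ be a smooth fibre. The image of $\Van_f$ in $H_1(C,\ZZ)$ is $\Lambda$. If $d\leq3$, then $f$ has a section and $\pi_1(C)/\Van_f\cong\pi_1(E)$.
\end{lem}

\begin{proof}
Let $d\leq3$, so that $\chi(\hol_S)=0$ and $K_S^2\leq-3$. Every $(-1)$-curve of $S$ meets $C$. If $S$ were not ruled, $K_S$ would be the sum of a nef divisor and at least three exceptional divisors, each containing a $(-1)$-curve. This contradicts $K_SC=2$.

So $S$ is ruled over an elliptic curve. By primitivity the ruling is the map $S\rightarrow E$, and hence $\pi_1(S)=\pi_1(E)$. Since $K_S^2<0$, the ruling has a reducible fibre $G$. As $K_SG=-2$, the $(-1)$-curves appear in $G$ with total multiplicity at least $2$. As $CG=d\leq3$, one of them is a section of $f$. Hence $\pi_1(C)/\Van_f=\pi_1(S)$, and the lemma is proved for $d\leq 3$.

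Let $d=4$. The vanishing cycles lie in $\Lambda$, and the nonseparating ones are primitive vectors. The lattices $\Lambda$ form the standard local system $\ZZ^2$ on the modular curve. A path in the upper half plane ending at a rational boundary point gives a nonseparating vanishing cycle. This cycle generates the line fixed by the corresponding parabolic subgroup. So every primitive vector of $\Lambda$ is a vanishing cycle (cf. \cite{as}).
\end{proof}

\section{The relative canonical algebra and Sernesi's inequality}\label{inequality}

\begin{prop}[cf. \cite{ser}]\label{bound}
If a very general curve of genus $2$ is a fibre of a fibration with $\chi\geq1$, then $7\lambda-2s\geq2$.
\end{prop}

\begin{proof}
We use the structure of $\R=\bigoplus\R_m$ given in \cite[Section~4]{cp} and recalled in \cite[Section~2]{pig}. The algebra $\R$ is a quotient of $\Sym(\R_1\oplus\R_2\oplus\R_3')$, where $\R_3'$ is a line bundle of degree $\lambda+s$. The ideal $\I$ is locally generated by a regular sequence of four elements. Three have degree $2$ and express the product $\Sym^2\R_1\rightarrow\R_2$. The last has degree $6$ and expresses the square of a generator of $\R_3'$.

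The sheaf $\T$ of graded first order deformations of $\R$ is therefore the cokernel of the Jacobian map
$$\mathcal{E}nd\,\R_1\oplus\mathcal{E}nd\,\R_2\oplus\sHom(\R_3',\R_3)\longrightarrow\sHom_\R(\I/\I^2,\R)_0.$$
The target is an extension of $\sHom(\Sym^2\R_1,\R_2)$ by $\sHom((\R_3')^2,\R_6)$. For $m\geq2$ the bundle $\R_m$ has rank $2m-1$ and degree $\lambda+\binom m2(2\lambda+s)$. So the source has rank $18$ and degree $2\lambda-2s$, and the target has rank $20$ and degree $9\lambda-4s$.

A smooth fibre has no vector fields, so the kernel is the trivial subbundle spanned by the Euler derivation. Hence $\T$ has rank $3$ and degree $7\lambda-2s$. Its fibre at a smooth curve $C$ is $H^1(T_C)$.

All fibrations belong to countably many families $\mathcal S\rightarrow W\times\PP^1$, with $W$ a smooth variety, whose relative canonical algebra is flat and commutes with base change. Let $C$ have automorphism group $\ZZ/2$, and assume that it is not a critical value of any of the corresponding moduli maps. By generic smoothness this holds for $C$ very general.

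Suppose that $C$ is the fibre over $(w,t)$. The tangent vectors to $W$ at $w$ and the vector fields on $\PP^1$ give global sections of $\T$, and these generate $\T$ at $t$. So the quotient of $\T$ by its torsion is nef. If $f$ is not isotrivial, this quotient receives a nonzero map from $T_{\PP^1}=\hol(2)$, and then $\deg\T\geq2$.

If $f$ is isotrivial, then $S$ is the minimal resolution of a double cover of $\PP^1\times\PP^1$ branched on horizontal and vertical lines. In this case $s=0$, and the inequality is clear.
\end{proof}

\section{A smoothing lemma}\label{smoothing}

\begin{df}\label{good}
A {\it chain} is a sequence of semistable fibrations $f_i\colon S_i\rightarrow B_i\cong\PP^1$, $0\leq i\leq r$, with $r\geq1$, together with identifications of a smooth fibre $C_i$ of $f_{i-1}$ with a fibre of $f_i$, for $1\leq i\leq r$. When $0<i<r$, the fibres $C_i$ and $C_{i+1}$ of $f_i$ must lie over distinct points. The chain is {\it good} if:
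\begin{enumerate}
\item each $f_i$ is either a block, or free and not isotrivial;
\item $f_0$ and $f_r$ are not $4$-blocks, and of any two consecutive fibrations at least one is a block;
\item whenever a block is glued to another fibration, the Kodaira--Spencer class of the latter at the common fibre is not in the plane $(\omega\omega')^\perp$ of the block.
\end{enumerate}
\end{df}

\begin{lem}[Smoothing Lemma]\label{smooth}
A good chain deforms to a free Lefschetz fibration $f\colon S\rightarrow\PP^1$ whose invariants $\lambda$ and $s$ are the sums of those of the $f_i$. For every $i$, the group $\pi_1(S)$ is a quotient of
$$\pi_1(C_i)/(\Van_{f_{i-1}}\cdot\Van_{f_i}).$$
If the chain consists of two blocks, then $\pi_1(S)$ is equal to this group.
\end{lem}

\begin{proof}
The moduli maps glue to a map $\phi\colon\Gamma\rightarrow\Mb$, where $\Gamma=B_0\cup\dots\cup B_r$ is a nodal chain of rational curves. By Lemma~\ref{tangent} and condition (3), at each node the two branches are immersed with distinct tangent lines. So $\phi$ is unramified outside a finite set of smooth points of $\Gamma$.

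We deform $\phi$ together with its source \cite{av}. Since $\Mb$ is a smooth Deligne--Mumford stack, the deformation theory is the same as for maps to a smooth variety. The tangent and obstruction spaces are
$$\Ext^j([\phi^*\Omega^1_{\Mb}\rightarrow\Omega^1_\Gamma],\hol_\Gamma)=H^{j-1}(\N),\qquad j=1,2,$$
where the normal sheaf $\N$ sits in the exact sequence
$$0\rightarrow T_\Gamma\rightarrow\phi^*T_{\Mb}\rightarrow\N\rightarrow\mathcal{E}xt^1(\Omega^1_\Gamma,\hol_\Gamma)\rightarrow0.$$
Near the nodes $\N$ is locally free of rank $2$. Let $\overline\N$ be the quotient of $\N$ by its torsion. Let $\overline\N_i$ be the quotient of $T_{f_i}$ by the saturation of $T_{B_i}$.

By the local computation of \cite[Lemma~2.6]{ghs}, $\overline\N|_{B_i}$ is the sheaf of rational sections of $\overline\N_i$ which have at most simple poles at the nodes, in the direction of the other branch.

If $f_i$ is free, then $\overline\N_i$ is nef, and hence so is $\overline\N|_{B_i}$. If $f_i$ is a block with invariant $\lambda_i$, then $\overline\N_i=\hol\oplus\hol(-\lambda_i)$ by Lemma~\ref{tangent}. Condition (3) says that the polar directions are not in the summand $\hol$. So this summand stays saturated, and we have an exact sequence
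$$0\rightarrow\hol\rightarrow\overline\N|_{B_i}\rightarrow\hol(\nu_i-\lambda_i)\rightarrow0,$$
where $\nu_i$ is the number of nodes on $B_i$. By condition (2), $\nu_i\geq\lambda_i$.

Thus $\overline\N$ is nef on every component of $\Gamma$. Since $\Gamma$ is a tree, $\overline\N$ is globally generated, and
$$H^1(\N)=H^1(\N(-x))=0$$
for every smooth point $x\in\Gamma$. So the deformation space of $\phi$ is smooth, and $H^0(\N)$ surjects onto the stalk of $\mathcal{E}xt^1(\Omega^1_\Gamma,\hol_\Gamma)$ at each node. A general small deformation therefore smooths all the nodes. It is the moduli map of a semistable fibration $f$, whose invariants $\lambda$ and $s$ are the sums of those of the $f_i$.

By semicontinuity the normal sheaf $\N_f$ of $\phi_f$ satisfies $H^1(\N_f(-1))=0$. Since $T_f$ is an extension of $\N_f$ by $\hol(2)$, we get $H^1(T_f(-1))=0$, that is, $f$ is free. By Lemma~\ref{free}, after a further small deformation $f$ is Lefschetz.

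The base of $f$ is obtained from the $B_i$ by removing small discs around the nodes and inserting annuli. The annulus at the $i$-th node maps to the Kuranishi space of $C_i$, over which the universal curve is topologically trivial. Over the rest of $B_i$, the map $\phi_f$ is a small deformation of $\phi_{f_i}$. So $C_i$ is identified with a fibre of $f$ in such a way that $\Van_f$ contains $\Van_{f_{i-1}}$ and $\Van_{f_i}$. This proves the first claim on $\pi_1(S)$.

If the chain consists of two blocks, this description shows that $S$ is their fibre sum $S_0^\circ\cup_{C_1\times S^1}S_1^\circ$, where $S_i^\circ$ is the complement of a tubular neighbourhood of $C_1$. We have $\pi_1(S_i^\circ)=\pi_1(C_1)/\Van_{f_i}$. Both blocks have a section by Lemma~\ref{topology}, so the circle $\{\mathrm{pt}\}\times S^1$ is contractible on both sides. The last claim follows from van Kampen's theorem.
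\end{proof}

For two blocks, condition (3) is easy to check. We call two primitive covers $C\rightarrow E_1$ and $C\rightarrow E_2$ {\it transversal} if the kernels of the maps $J(C)\rightarrow E_i$ are neither equal nor complementary. Equivalently, $\omega_2$ is proportional neither to $\omega_1$ nor to $\omega_1'$. The condition is symmetric in the two covers.

\begin{lem}\label{transversal}
Two blocks glued along a curve on which they induce transversal covers satisfy condition {\rm(3)} of Definition~\ref{good}.
\end{lem}

\begin{proof}
The Kodaira--Spencer class $\xi_2$ of the second block is a nonzero linear form on $\Sym^2H^0(\omega_C)$ which annihilates $\omega_2\cdot H^0(\omega_C)$. So $\xi_2=\ell^2$, where $\ell$ is a linear form on $H^0(\omega_C)$ with kernel $\CC\omega_2$. Then $\xi_2(\omega_1\omega_1')=\ell(\omega_1)\ell(\omega_1')\neq0$. The same holds with the indices exchanged.
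\end{proof}

\section{Curves with two elliptic quotients, and the construction}\label{chains}

Curves of genus $2$ with two elliptic quotients are studied in \cite{kani2} and \cite{fpr1}. We prove directly the two existence statements that we need.

\begin{lem}\label{link}
Let $d,d'\geq2$. Let $E$ be an elliptic curve without complex multiplication, and let $\alpha\colon E\rightarrow E'$ be a cyclic isogeny of degree $dd'-1$. Then there is a smooth curve $C$ of genus $2$ with transversal primitive covers $C\rightarrow E$ and $C\rightarrow E'$, of degrees $d$ and $d'$, which induce an isomorphism $J(C)\cong E\times E'$.
\end{lem}

\begin{proof}
The Hermitian matrix
$$\begin{pmatrix}d'&\hat\alpha\\ \alpha&d\end{pmatrix}$$
is positive and has determinant $1$. So it defines a principal polarization $\Theta$ on $E\times E'$, with $\Theta E=d'$ and $\Theta E'=d$. By Weil's theorem, either $\Theta$ is a smooth curve of genus $2$ with Jacobian $E\times E'$, or the polarized surface is a product $D_1\times D_2$ of elliptic curves.

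Assume the latter. The degrees of the maps $E\rightarrow D_1$ and $E\rightarrow D_2$ add up to $d'$. Neither is zero, since otherwise $E$ would be one of the $D_i$ and $d'$ would be $1$. The same argument applies to $E'$. We obtain an isogeny $E\rightarrow D_1\rightarrow E'$ of degree at most $(d'-1)(d-1)<dd'-1$. This contradicts $\Hom(E,E')=\ZZ\alpha$.

So we can take $C:=\Theta$ with the two projections. Their kernels are distinct, and they are not complementary because $\alpha\neq0$.
\end{proof}

\begin{lem}\label{cyclic}
Let $d\in\{2,3\}$ and $1\leq k<3d$. There is a smooth curve $C$ of genus $2$ with transversal primitive covers of degrees $d$ and $3$ whose lattices satisfy $H_1(C,\ZZ)/(\Lambda_1+\Lambda_2)\cong\ZZ/k$.
\end{lem}

\begin{proof}
Let $M$ be the even lattice with basis $\theta,e_1,e_2$ and
$$\theta^2=2,\quad e_1^2=e_2^2=0,\quad\theta e_1=d,\quad\theta e_2=3,\quad e_1e_2=k.$$
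For $v=c\theta+xe_1+ye_2$ we have $(v\theta)^2-2v^2=(dx+3y)^2-4kxy$. This form equals
$$\begin{cases}
(2x+(3-k)y)^2+k(6-k)y^2&\text{if }d=2,\\
(9-k)(x+y)^2+k(x-y)^2&\text{if }d=3.
\end{cases}$$
It is positive definite, so $M$ has signature $(1,2)$. Each of its values is divisible by $4$ or at least $5$, so it does not represent $1$.

An even lattice with basis $v_1,v_2,v_3$ embeds primitively in the sum of three hyperbolic planes $\langle g_i,h_i\rangle$, by $v_i\mapsto g_i+\frac12v_i^2h_i+\sum_{j<i}(v_iv_j)h_j$. By the surjectivity of the period map, every primitive sublattice of signature $(1,2)$ of this sum is the N\'eron--Severi lattice of an abelian surface \cite[Corollary~1.9]{mor}. Let $A$ have N\'eron--Severi lattice $M$. Changing all signs if necessary, we may assume that $\theta$ is ample.

No class $v$ has $v^2=0$ and $v\theta=1$. So $\theta$ is the class of a smooth curve $C$ of genus $2$, and $A=J(C)$. The classes $e_i$ are primitive, isotropic and of positive degree, so they are the classes of elliptic subgroups $D_i$. The covers $C\rightarrow A/D_i$ are primitive, of degrees $d$ and $3$, and $\Lambda_i=H_1(D_i,\ZZ)$. They are transversal because $\theta,e_1,e_2$ are linearly independent.

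The group $H_1(C,\ZZ)/(\Lambda_1+\Lambda_2)$ has order $e_1e_2=k$. If it were not cyclic, $\Lambda_1$ and $\Lambda_2$ would coincide modulo some prime. Then $e_1$ and $e_2$ would be proportional modulo that prime. This is impossible, since they are part of a basis of $H^2(A,\ZZ)$.
\end{proof}

\begin{lem}\label{minimal}
If $f\colon S\rightarrow\PP^1$ is a fibration and $K_S^2\geq1$, then $S$ is minimal and of general type.
\end{lem}

\begin{proof}
The surface $S$ is rational or of general type. In the first case $-K_S$ is effective by Riemann--Roch, which contradicts $K_SF=2$ for a fibre $F$.

Suppose that $S$ is not minimal. Let $F_0$ be the image of a general fibre in the minimal model $S_0$. Since the $(-1)$-curves of $S$ meet $F$, we have $F_0^2\geq1$ and $0\leq K_{S_0}F_0\leq1$. As $K_{S_0}^2\geq2$, this contradicts the index theorem.
\end{proof}

We can now assemble the chains.

\begin{proof}[Proof of Theorem~\ref{main}]
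That (1) implies (2) follows from Noether's inequality and Proposition~\ref{bound}.

Assume (2). By (\ref{invariants}) we are given integers $\lambda\geq2$ and $s\geq0$ with
$$7\lambda-2s\geq2,\qquad 2\lambda+s\geq9.$$
By Lemmas~\ref{free} and~\ref{minimal}, it suffices to construct a free Lefschetz fibration with invariants $(\lambda,s)$ on a simply connected surface.

{\it The pieces.} The $2$-, $3$- and $4$-blocks have $(\lambda,s)=(1,2)$, $(1,3)$ and $(2,7)$. We use the numbers of blocks in the table below. In the last three rows the chain starts with a fibration $f_0$ from Proposition~\ref{toric}, whose invariants are given in the second column. We write $m:=\lfloor s/2\rfloor$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
range&$f_0$&$2$-blocks&$3$-blocks&$4$-blocks\\
\hline\hline
$s>3\lambda$&--&$0$&$7\lambda-2s$&$s-3\lambda$\\
$2\lambda\leq s\leq3\lambda$&--&$3\lambda-s$&$s-2\lambda$&$0$\\
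$s=2\lambda-1$&$(2,2)$&$\lambda-3$&$1$&$0$\\
$s=2\lambda-2$&$(2,1)$&$\lambda-3$&$1$&$0$\\
$s\leq2\lambda-3$&$(\lambda-m,s-2m)$&$m$&$0$&$0$\\
\hline
\end{tabular}
\end{center}

In each row the invariants add up to $(\lambda,s)$. In the third and fourth rows $\lambda\geq3$, because $2\lambda+s\geq9$. In the last row $\lambda-m\geq2$. If $m=0$ there is nothing to glue, and Proposition~\ref{toric} and Lemma~\ref{free} give the result. In the first two rows there are at least two blocks with $d\leq3$, and we put one of them at each end.

{\it The gluing.} Choose an elliptic curve without complex multiplication for the first block. If there is a fibration $f_0$ from Proposition~\ref{toric}, choose a primitive cover $C_1$ of this elliptic curve, of the degree of the first block. Apply that proposition to $C_1$, with $\Pi=(\omega\omega')^\perp$ and with a class $\eta$ which does not vanish on $\Lambda$.

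Suppose that we have reached a $d$-block over $E$, and that the next one is to be a $d'$-block. Choose a cyclic isogeny $E\rightarrow E'$ of degree $dd'-1$. Take the next block over $E'$, and glue the two along the curve $C$ of Lemma~\ref{link}. The curve $E'$ has no complex multiplication, so the process can continue.

The kernel of $J(C)\rightarrow E$ is $E'$, and distinct cyclic subgroups of $E$ give nonisomorphic curves $E'$. So we can arrange that $C$ is not the fibre along which the $d$-block is glued to its predecessor. The maps $u$ defining the $2$-blocks are chosen last, unramified at the gluing points.

By Lemma~\ref{transversal} the chain is good. Let $f\colon S\rightarrow\PP^1$ be the free Lefschetz fibration given by Lemma~\ref{smooth}.

{\it The fundamental group.} The last piece is a block with $d\leq3$, so $\pi_1(S)$ is abelian by Lemmas~\ref{topology} and~\ref{smooth}. It is therefore enough to show that the vanishing cycles of the first two pieces generate $H_1(C_1,\ZZ)$.

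In the first two rows this follows from Lemma~\ref{topology} and the isomorphism $J(C_1)\cong E\times E'$. In the third row the vanishing cycles generate a subgroup containing $\ker\eta+\Lambda$, which is the whole group by the choice of $\eta$. In the last two rows it follows from Proposition~\ref{toric}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{types}]
Set $\lambda:=(n+2s)/10$. The assumptions say that $7\lambda-2s\geq2$ and $2\lambda+s\geq9$, and these imply $\lambda\geq2$. Now apply Theorem~\ref{main} and (\ref{invariants}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pg0}]
Let $d:=K^2+1$. Glue a $d$-block and a $3$-block along the curve of Lemma~\ref{cyclic}. By Lemma~\ref{transversal} this is a good chain. By Lemmas~\ref{smooth} and~\ref{topology} it deforms to a free Lefschetz fibration with $(\lambda,s)=(2,d+3)$ and
$$\pi_1(S)\cong H_1(C,\ZZ)/(\Lambda_1+\Lambda_2)\cong\ZZ/k.$$
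So $\chi(\hol_S)=1$, $K_S^2=K^2$ and $p_g=q=0$. We conclude by Lemmas~\ref{minimal} and~\ref{free}.
\end{proof}

\end{document}
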